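# Systems of quadratic forms over formally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of $r$ quadratic forms over a formally real field $F$. We show that Pfister's invariants $u_r(F)$ are finite for all $r$ if and only if $F(\sqrt{-1})$ has finite $u$-invariant, and we give an explicit bound. Over such a field, every anisotropic system becomes strongly anisotropic on a subspace of bounded codimension. We use this to prove local-global principles for isotropy and universality of systems, which apply in particular over real function fields of any dimension.

## Introduction

A system of quadratic forms over a field $F$ is *isotropic* if its members have a common non-trivial zero. When $-1$ is a sum of squares in $F$, systems are controlled by single forms. Indeed, Leep [Lee84] showed that $r$ forms in more than $\frac{r(r+1)}{2}u(F)$ variables are isotropic, where $u(F)$ is the $u$-invariant of $F$.

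When $F$ is formally real, no number of variables is enough, and some condition must exclude definite forms. For a single form, Elman and Lam restricted attention to torsion forms. They showed that the resulting invariant $u(F)$ is finite whenever $u(F(\sqrt{-1}))$ is finite [EL73, EL76].

In 1984, Pfister [Pfi84] extended this definition to systems. He let $u_r(F)$ be the largest dimension of an anisotropic torsion system of $r$ forms. His main result concerns a variant $u_r'(F)$, which counts only systems of order two, and he expressed the hope that the two invariants are closely related (see also [Pfi95, Chapter 9]). To our knowledge, it has remained open whether the finiteness theorems of Leep and of Elman–Lam have a common extension to $u_r(F)$. Leep's induction does not adapt directly, since it passes to subspaces on which a torsion system may become definite. In this paper we prove such an extension.

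Earlier results on systems over real fields depend on the particular field. Over $\mathbb Q$, Schmidt [Sch82] used the circle method. Over $\mathbb R$, Pfister bounded $u_r'$ by a topological argument. The closest result to ours is a recent lemma of Beraldo [Ber26, Lemma 2], proved by minimizing a function on a sphere. It implies that a system of $r$ real forms is isotropic if it is weakly isotropic on every subspace of codimension at most $r$. Over function fields of real curves, Wu [Wu26] proved a local-global principle for all rationally connected varieties by complex-analytic methods. Our approach is to transfer zeros from $F(\sqrt{-1})$ to $F$, and it applies to every formally real field.

**Main results and structure.** Section 1 fixes terminology, and Section 2 collects three lemmas. In Section 3 we bound Pfister's invariants.

**Theorem (3.2).** *Let $F$ be a formally real field and let $L=F(\sqrt{-1})$. For all $r\ge1$,*
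$$u_r'(F)\le u_r(F)\le 4(r+1)\,u_r(L)\le 2(r+1)\,u'_{2r}(F).$$
*In particular, $u_r(F)\le 2r(r+1)^2u(L)$, and for $r\ge2$ the invariant $u_r(F)$ is finite if and only if $u(L)$ is finite.*

In Section 4 we replace the torsion hypothesis by a much weaker one. The constant $c_r$ below is at most $2r^2(r+1)^2(r+2)u(L)^3$ (see Section 1 for terminology).

**Theorem (4.3).** *Assume $u(L)<\infty$, and let $q$ be a system of $r$ quadratic forms over $F$.*

(a) *If $q$ is anisotropic, then it is strongly anisotropic on a subspace of codimension at most $c_r$.*

(b) *If $q$ is weakly universal on every subspace of codimension at most $2c_r$, then $q$ is isotropic and universal.*

In Section 5 we show that the hypothesis in (b) can be checked over the real completions of $F$.

**Theorem (5.2).** *Assume $u(L)<\infty$, and let $q$ be a system of $r$ quadratic forms over $F$. Suppose that the restriction of $q$ to each subspace of codimension at most $2c_r$ has a nonsingular zero over every real completion of $F$. Then $q$ is isotropic and universal over $F$.*

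For the function field of a compact real variety, Proposition 5.5 gives a criterion that involves only signatures at real points.

We do not claim that these bounds are optimal. In particular, we do not determine $u_r(\mathbb R)$. We also make no progress on Pfister's separate conjecture that $u(F)\le 2^n$ when $F$ has transcendence degree $n$ over a real closed field.

## 1. Background and Notation

Throughout, $F$ is a formally real field and $L=F(i)$, where $i^2=-1$. We write $\Sigma$ for the set of non-zero sums of squares in $F$. It is a subgroup of $F^\times$ and is closed under addition. All vector spaces are finite-dimensional. Our reference for single quadratic forms is [Lam05].

A *system of $r$ quadratic forms* is a quadratic map $q:V\to W$ with $\dim W=r\ge1$. Its *dimension* is $\dim V$, and its associated bilinear map is
$$b_q(x,y)=\tfrac12\big(q(x+y)-q(x)-q(y)\big).$$
Two vectors are *orthogonal* if $b_q(x,y)=0$. The vectors orthogonal to $m$ given vectors form a subspace of codimension at most $mr$. A zero $x$ of $q$ is *nonsingular* if $b_q(x,\cdot):V\to W$ is surjective.

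For $n\ge1$, we let $n\times q:V^n\to W$ be the system $(x_1,\dots,x_n)\mapsto\sum_j q(x_j)$. We call $q$

- *universal* if $q(V)=W$;
- *weakly universal* if every element of $W$ is a sum of values of $q$;
- *weakly isotropic* if some $n\times q$ is isotropic, and *strongly anisotropic* otherwise.

A weakly universal system is weakly isotropic, since for $w\neq0$ both $w$ and $-w$ are sums of values.

**Definition 1.1** ([Pfi84])**.** Write $q\sim0$ if $q$ vanishes on a subspace of dimension at least $\frac12\dim V$. Call $q$ *torsion* if $n\times q\sim0$ for some $n\ge1$. For a field $k$ of characteristic $\ne2$, let $u_r(k)$ be the supremum of the dimensions of anisotropic torsion systems of $r$ forms over $k$. Let $u_r'(k)$ be the same supremum, taken only over systems with $2\times q\sim0$.

Both invariants are non-decreasing in $r$, and $u_1(k)=u(k)$. For any system $q$ over $L$, the system $2\times q$ vanishes on $\{(x,ix)\mid x\in V\}$. So $u_r(L)$ is the supremum of the dimensions of all anisotropic systems of $r$ forms over $L$. We have
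$$r\le u_r(L)\le\tfrac{r(r+1)}2\,u(L).\tag{1}$$
The lower bound comes from the system $(x_1^2,\dots,x_r^2)$, and the upper bound is Leep's theorem.

## 2. Preliminaries

We first record what a zero over $L$ provides over $F$.

**Lemma 2.1.** *Let $g$ be a system of $m$ forms on an $F$-space $E$ with $\dim E>u_m(L)$. Then there are $s,t\in E$, not both zero, with $g(s)=g(t)$ and $b_g(s,t)=0$.*

*Proof.* Let $s+it$ be a non-trivial zero of $g$ over $L$. Then $g(s)-g(t)+2i\,b_g(s,t)=0$. ∎

The next lemma is well known. The argument is Pfister's (see [Lam05, §XI.4]), and we include it to fix the constant.

**Lemma 2.2.** *If $u(L)<\infty$, then every element of $\Sigma$ is a sum of $2u(L)$ squares.*

*Proof.* Choose $k$ with $u(L)<2^k\le2u(L)$. It suffices to show that every $k$-fold Pfister form $\varphi$ over $F$ represents every $c\in\Sigma$. We use induction on the number of squares in $c$, treating all $\varphi$ at once. Isotropic forms are universal, so we may assume that $\varphi$ is anisotropic.

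By Lemma 2.1, $\varphi$ has a subform $\langle a,a\rangle$ with $a\neq 0$. The non-zero values of $\varphi$ form a group, so $\varphi$ represents every non-zero sum of two squares.

In general, after scaling $c$ by a square, we can write $c=1+e$, where $e\in\Sigma$ is a sum of fewer squares. Write $\varphi\simeq\langle1\rangle\perp\varphi'$. By induction, $e=e_1^2+e_2$, where $e_2$ is a value of $\varphi'$. If $e_2=0$, then $c$ is a sum of two squares and we are done.

Otherwise, the Pure Subform Theorem [Lam05, Theorem X.1.5] gives $\varphi\simeq\langle1,e_2\rangle\otimes\psi$ for a $(k-1)$-fold Pfister form $\psi$. The pure part of $\langle1,e_2\rangle\otimes\langle1,-c\rangle$ represents $e_2-c=-(1+e_1^2)$. So by the same theorem, there is a $d\in F^\times$ with
$$\varphi\otimes\langle1,-c\rangle\simeq\psi\otimes\langle1,d\rangle\otimes\langle1,-(1+e_1^2)\rangle.$$
The $k$-fold Pfister form $\psi\otimes\langle1,d\rangle$ represents $1+e_1^2$, so the right side is hyperbolic. Hence $\varphi\simeq c\varphi$, and $\varphi$ represents $c$. ∎

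Over $\mathbb R$, a sum of values of a system can be shortened by convexity, as in the rank reduction theorems of Barvinok [Bar95] and Pataki [Pat98]. Lemma 2.1 gives a substitute that works for all orderings of $F$ at once.

**Lemma 2.3.** *Assume $u(L)<\infty$, and let $q:V\to W$ be a system of $r$ forms over $F$. Suppose that $w=\sum_j q(x_j)$, where the $x_j$ are not all zero. Then $w$ has such an expression with at most $2u(L)u_{r+1}(L)$ terms.*

*Proof.* Choose an expression
$$w=\sum_{j=1}^m\sigma_jq(x_j),\qquad \sigma_j\in\Sigma,$$
in which the $x_j$ are not all zero and $m$ is minimal. By Lemma 2.2, it suffices to show that $m\le u_{r+1}(L)$. Suppose not.

On $F^m$, define a quadratic form $g$ and a non-zero linear map $X:F^m\to V$ by
$$g(t)=\sum_j\sigma_j^{-1}t_j^2,\qquad X(t)=\sum_jt_jx_j.$$
Then $g(t)\in\Sigma$ for all $t\ne0$. For every $g$-orthogonal basis $e_1,\dots,e_m$ we have
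$$\sum_{j=1}^m\frac{q(Xe_j)}{g(e_j)}=w.\tag{2}$$
Indeed, if $f$ is a component of $q\circ X$, then $\sum_j f(e_j)/g(e_j)$ is the trace of the endomorphism $T$ defined by $b_f(x,y)=b_g(Tx,y)$. So the left side of (2) does not depend on the basis, and for the standard basis it equals $w$.

Apply Lemma 2.1 to the system $(g,q\circ X)$ of $r+1$ forms. We obtain $g$-orthogonal vectors $s,t$ with $g(s)=g(t)\neq0$ and $q(Xs)=q(Xt)$. Extend them to a $g$-orthogonal basis $s,t,e_3,\dots,e_m$. After interchanging $s$ and $t$ if necessary, the vectors $Xs,Xe_3,\dots,Xe_m$ are not all zero. Now (2) reads
$$w=\frac{2}{g(s)}\,q(Xs)+\sum_{j=3}^m\frac{q(Xe_j)}{g(e_j)}.$$
This contradicts the minimality of $m$. ∎

## 3. Pfister's invariants

For a system $q$ over $F$, let $a(q)$ be the largest dimension of a subspace on which $q$ is anisotropic. We show that passing from $q$ to $2\times q$ doubles this number, up to an error that does not depend on the dimension of $q$. The proof views $2\times q$ as a hermitian system over $L$, which is a standard device for single forms.

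**Lemma 3.1.** *Let $q:V\to W$ be a system of $r$ forms over $F$, and assume $u_r(L)<\infty$. Then*
$$a(2\times q)\ge2a(q)-2(r+1)u_r(L).$$

*Proof.* After restricting to a subspace of dimension $a(q)$, we may assume that $q$ is anisotropic. Identify $V^2$ with $V_L=V\otimes_FL$ by $(x,y)\mapsto x+iy$. Extend $q$ and $b_q$ to $V_L$, and define
$$h:V_L\times V_L\to W_L,\qquad h(z,z')=b_q(z,\overline{z'}).$$
The map $h$ is hermitian, and $h(z,z)=q(x)+q(y)$ for $z=x+iy$.

Let $Z\subseteq V_L$ be a maximal $L$-subspace with $h(Z,Z)=0$. Suppose that $z=x+iy\in Z$ satisfies $q(z)=0$. Then $q(x)-q(y)=0$ and $q(x)+q(y)=0$, so $x=y=0$. Thus $q$ is anisotropic on $Z$, and $\dim_LZ\le u_r(L)$.

The $L$-subspace $Z^\perp=\{z\mid h(z,Z)=0\}$ contains $Z$ and has codimension at most $r\dim_LZ$. Write $Z^\perp=Z\oplus Z'$. If a non-zero $z\in Z'$ had $h(z,z)=0$, then $h$ would vanish on $Z+Lz$, contradicting the maximality of $Z$. So $2\times q$ is anisotropic on $Z'$. As an $F$-subspace of $V^2$, the space $Z'$ has codimension at most $2(r+1)u_r(L)$. ∎

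**Theorem 3.2.** *For all $r\ge1$,*
$$u_r'(F)\le u_r(F)\le 4(r+1)\,u_r(L)\le 2(r+1)\,u'_{2r}(F).$$
*In particular, $u_r(F)\le 2r(r+1)^2u(L)$, and for $r\ge2$ the invariant $u_r(F)$ is finite if and only if $u(L)$ is finite.*

*Proof.* The first inequality holds by definition.

For the second, we may assume that $B=(r+1)u_r(L)$ is finite. Let $q$ be an anisotropic system of $r$ forms of dimension $N$, with $n\times q\sim0$. By Lemma 3.1 and induction on $k$,
$$a(2^k\times q)\ge2^kN-(2^{k+1}-2)B.$$
On the other hand, $2^k\times q$ contains $\lfloor2^k/n\rfloor$ mutually orthogonal copies of $n\times q$. So it vanishes on a subspace of dimension at least $(2^k-n)N/2$. This subspace meets every anisotropic subspace trivially, so
$$a(2^k\times q)\le(2^k+n)N/2.$$
Dividing by $2^k$ and letting $k\to\infty$ gives $N-2B\le N/2$. Hence $N\le4B$.

For the third inequality, let $q:V\to L^r$ be an anisotropic system over $L$. Viewed over $F$, it is an anisotropic system of $2r$ forms of dimension $2\dim_LV$. Moreover, $2\times q$ vanishes on $\{(x,ix)\mid x\in V\}$. Therefore $u'_{2r}(F)\ge2u_r(L)$.

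The explicit bound now follows from (1). Finally, for $r\ge2$ we have $u_r(F)\ge u_2'(F)\ge2u(L)$. ∎

**Examples 3.3.**

1. Let $F$ be Euclidean, for instance the field of real constructible numbers. Then $u(L)=1$, so $u_r(F)\le2r(r+1)^2$.
2. Let $F$ be a function field in $d$ variables over $R((t_1))\cdots((t_n))$, where $R$ is real closed. By the theorems of Tsen–Lang and Greenberg (see [Gre69]), $u_r(L)\le2^{n+d}r$. Hence $u_r(F)\le2^{n+d+2}r(r+1)$.
3. Let $F=\bigcup_n\mathbb R((t_1))\cdots((t_n))$. This field is pythagorean, so $u(F)=0$. But $u(L)=\infty$, so $u_2(F)=\infty$. Thus $u(L)$ cannot be replaced by $u(F)$ in Theorem 3.2.

## 4. Weakly isotropic and weakly universal systems

From now on we assume that $u(L)<\infty$, and we set
$$c_r=8r\,u(L)\,u_r(L)\,u_{r+1}(L).$$
By (1), we have $16r\,u(L)\le c_r\le2r^2(r+1)^2(r+2)u(L)^3$.

In order to treat isotropy and universality together, we say that $q$ *positively represents* $w\in W$ if $q(x)=\sigma w$ for some $x\ne0$ and some $\sigma\in\Sigma$. For $w=0$, this means that $q$ is isotropic.

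The next lemma halves the number of copies of $q$ that are needed. Choosing successive orthogonal vectors, as we do in its proof, goes back to Brauer [Bra45].

**Lemma 4.1.** *Let $q:V\to W$ be a system of $r$ forms over $F$, let $w\in W$, and let $n\ge1$. Suppose that $2n\times q|_U$ positively represents $w$ for every subspace $U\subseteq V$ of codimension at most $2nr\,u_r(L)$. Then $n\times q$ positively represents $w$.*

*Proof.* Let $p=n\times q$ and $m=u_r(L)+1$. For $j=1,\dots,m$ in turn, choose a non-zero pair $(x_j,y_j)\in V^n\times V^n$ such that

- $p(x_j)+p(y_j)=\sigma_jw$ for some $\sigma_j\in\Sigma$, and
- each of the $2n$ coordinates of $(x_j,y_j)$ is orthogonal to all coordinates of the earlier pairs.

This is possible because the second condition confines the coordinates to a subspace of $V$ of codimension at most $2nr(j-1)$.

Set
$$\omega_j=\tfrac12\big(p(x_j)-p(y_j)\big)-i\,b_p(x_j,y_j)\in W_L.$$
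Since $m>u_r(L)$, there are $\zeta_j=s_j+it_j\in L$, not all zero, with $\sum_j\zeta_j^2\omega_j=0$. Let $z_j=s_jx_j+t_jy_j$ and $z=\sum_jz_j$. Expanding gives
$$p(z_j)=\tfrac12(s_j^2+t_j^2)\,\sigma_jw+\operatorname{Re}(\zeta_j^2\omega_j).$$
The $z_j$ are mutually orthogonal, so
$$p(z)=\sigma w,\qquad\text{where }\sigma=\tfrac12\sum_j(s_j^2+t_j^2)\sigma_j\in\Sigma.$$
If $w\ne0$, then $z\ne0$ and we are done.

Now let $w=0$, and suppose that $p$ is anisotropic. Then $z=0$. Hence $p(z_j)=b_p(z,z_j)=0$, so $z_j=0$ for all $j$. Since $p(y_j)=-p(x_j)$, the equation $s_jx_j=-t_jy_j$ gives $(s_j^2+t_j^2)p(x_j)=0$. For an index $j$ with $\zeta_j\ne0$, this forces $p(x_j)=p(y_j)=0$. So $(x_j,y_j)=0$, which is a contradiction. ∎

**Proposition 4.2.** *Let $q:V\to W$ be a system of $r$ forms over $F$, and let $w\in W$. Suppose that for every subspace $U\subseteq V$ of codimension at most $c_r$, we can write $w=\sum_jq(x_j)$ with $x_j\in U$ not all zero. Then $q$ positively represents $w$.*

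*Proof.* Let $M=2u(L)u_{r+1}(L)$, and choose $k$ with $M\le2^k<2M$. For $0\le j\le k$, put $d_j=(2^{j+1}-2)\,r\,u_r(L)$. We show by descending induction on $j$ that $2^j\times q|_U$ positively represents $w$ whenever $U$ has codimension at most $d_j$.

Since $d_k\le4Mr\,u_r(L)=c_r$, the case $j=k$ follows from Lemma 2.3. Since $d_{j+1}=d_j+2^{j+1}r\,u_r(L)$, the induction step is Lemma 4.1 applied to $q|_U$ with $n=2^j$. The case $j=0$ is the proposition. ∎

**Theorem 4.3.** *Let $q$ be a system of $r$ quadratic forms over $F$.*

(a) *If $q$ is anisotropic, then it is strongly anisotropic on a subspace of codimension at most $c_r$.*

(b) *If $q$ is weakly universal on every subspace of codimension at most $2c_r$, then $q$ is isotropic and universal.*

*Proof.* Part (a) is the contrapositive of Proposition 4.2 for $w=0$. Weakly universal systems are weakly isotropic, so (a) also gives the isotropy in (b).

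To prove universality, let $w\in W$ be non-zero and let $m=8u(L)+2$. The subspace orthogonal to fewer than $m$ given vectors has codimension at most $(m-1)r\le c_r$. So Proposition 4.2 applies on that subspace, both to $w$ and to $-w$. We can therefore choose mutually orthogonal vectors $x_1,\dots,x_m$ with
$$q(x_j)=(-1)^j\sigma_jw,\qquad\sigma_j\in\Sigma.$$

Let $\varphi=\langle-\sigma_1,\sigma_2,\dots,-\sigma_{m-1},\sigma_m\rangle$. This form is torsion, since $2^k\times\langle\sigma_j\rangle\simeq2^k\times\langle1\rangle$ for large $k$. By Theorem 3.2, $u(F)\le8u(L)<m$. So $\varphi$ is isotropic, and therefore $\varphi(t)=1$ for some $t\in F^m$. Then $q(\sum_jt_jx_j)=\varphi(t)w=w$. ∎

**Remark 4.4.** The assumption $u(L)<\infty$ is necessary. Suppose that part (a) holds for $r=2$ with some constant $c$. If $n\times q\sim0$ and $q|_U$ is strongly anisotropic, then $U^n$ meets a totally isotropic subspace of half dimension trivially. So $\dim U\le\frac12\dim V$. It follows that $u_2(F)\le2c$, and hence $u(L)\le c$ by Theorem 3.2.

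## 5. Local-global principles

Let $\Omega_F$ be the set consisting of the archimedean orderings of $F$ and the non-trivial valuations on $F$, of any rank, with formally real residue field. Each $v\in\Omega_F$ defines a topology on $F$, and hence on every $F$-vector space. We call the completions $F_v$ the *real completions* of $F$.

A *cone* in an $F$-vector space is a non-empty subset that is closed under addition and under multiplication by squares. Every element of $F$ is a difference of two squares, so a cone that contains $\pm w$ contains the line $Fw$. For a system $q:V\to W$, we let $C(q)\subseteq W$ be the cone of sums of values of $q$.

A *semiordering* of $F$ is a cone $S\subseteq F$ with $1\in S$, $S\cup-S=F$ and $S\cap-S=\{0\}$. We will use the following result of Prestel (see [PD01, §5.3]). Let
$$\mathcal O=\{a\in F\mid n\pm a\in S\text{ for some }n\in\mathbb N\}.$$
If $\mathcal O=F$, then $S$ is an archimedean ordering. Otherwise, $\mathcal O$ is a non-trivial valuation ring with formally real residue field, and its maximal ideal is $\{a\mid\frac1n\pm a\in S\text{ for all }n\ge1\}$. In both cases,
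$$\{a\in F\mid1-a^2\in S\}\text{ is a neighborhood of }0\text{ for some }v\in\Omega_F.\tag{3}$$

For $W=F$, the next lemma is a form of the local-global principle of Bröcker and Prestel for weak isotropy [Brö74, Pre73].

**Lemma 5.1.** *If a cone $C\subseteq W$ is dense in $W$ for every $v\in\Omega_F$, then $C=W$.*

*Proof.* Suppose that $C\ne W$. As a cone, $W$ is finitely generated. So by Zorn's Lemma, $C$ lies in a maximal proper cone $P$.

If $w\notin P$, then $P$ and $w$ generate $W$. In particular, $-w-\sigma w\in P$ for some $\sigma\in\Sigma\cup\{0\}$, and so $-w\in P$. Thus $P\cup-P=W$. Write $w\le w'$ if $w'-w\in P$. This relation is preserved under multiplication by sums of squares. The set $W_0=P\cap-P$ is a proper subspace of $W$, and we write $w>0$ if $w\in P\setminus W_0$.

If $w>0$, then $P$ and $-w$ generate $W$. So for every $w'\in W$ there is a $\sigma\in\Sigma\cup\{0\}$ with
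$$w'\le\sigma w\le(1+\sigma)^2w.\tag{4}$$

Choose a basis $e_1,\dots,e_r$ of $W$ with $e_1,\dots,e_k>0$ and $e_{k+1},\dots,e_r\in W_0$. Here $k\ge1$, and $e=e_1+\dots+e_k>0$. By (4), there are $s_1,\dots,s_k\in F^\times$ with
$$e_j\le e\le s_j^2e_j\qquad(1\le j\le k).$$
The set $S=\{a\in F\mid ae\in P\}$ is a semiordering. By (3), the set $N=\{a\in F\mid a^2e\le e\}$ is a neighborhood of $0$ for some $v\in\Omega_F$.

Let $j\le k$, and let $a\in F$ satisfy $2s_ja\in N$. Then
$$4a^2e_j\le4a^2e\le s_j^{-2}e\le e_j.$$
Since $(1-2a)^2e_j\ge0$, we obtain $4ae_j\le e_j+4a^2e_j\le2e_j$. That is, $ae_j\le\frac12e_j$.

Consequently, whenever $a_1,\dots,a_r\in F$ are close enough to $0$ for $v$, we have
$$-e+\sum_{j=1}^ra_je_j\le-\tfrac12e.$$
Since $-\frac12e\notin P$, none of these vectors lies in $P$. So $C$ misses a neighborhood of $-e$, and $C$ is not dense for $v$. ∎

**Theorem 5.2.** *Let $q:V\to W$ be a system of $r$ quadratic forms over $F$. Suppose that for every $F$-subspace $U\subseteq V$ of codimension at most $2c_r$ and every $v\in\Omega_F$, the system $q|_U$ either has a nonsingular zero over $F_v$ or is weakly universal over $F_v$. Then $q$ is isotropic and universal over $F$.*

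*Proof.* By Theorem 4.3(b) and Lemma 5.1, it suffices to show that $C(q|_U)$ is dense in $W$ for each such $U$ and $v$. The space $U$ is dense in $U\otimes F_v$. So the closure of $C(q|_U)$ in $W\otimes F_v$ contains all sums of values of $q|_U$ over $F_v$. This settles the weakly universal case.

Now suppose that $x\in U\otimes F_v$ is a nonsingular zero of $q|_U$. Given $w\in W$, choose $y\in U\otimes F_v$ with $2b_q(x,y)=w$. For $t\in F^\times$ we have
$$q(t^{-1}x+ty)=w+t^2q(y).$$
This tends to $w$ as $t$ tends to $0$. So $w$ lies in the closure of $C(q|_U)$. ∎

**Example 5.3.** It is not enough to impose the local hypothesis on $V$ alone, however large $\dim V$ is. Over $\mathbb Q$, the only real completion is $\mathbb R$. For every $n\ge1$, the pair
$$x^2-2y^2,\qquad z_1^2+\dots+z_n^2-x^2$$
has a nonsingular real zero but is anisotropic over $\mathbb Q$.

We finish with two situations in which the local conditions reduce to conditions on signatures. Say that a system $(q_1,\dots,q_r)$ of real quadratic forms is *$c$-indefinite* if, for every non-zero $\lambda\in\mathbb R^r$, the form $\sum_j\lambda_jq_j$ has more than $c$ positive and more than $c$ negative eigenvalues.

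Such a system is weakly universal on every subspace of codimension at most $c$. Indeed, each form $\sum_j\lambda_jq_j$ takes both signs on that subspace. So the sums of values form a convex cone in $\mathbb R^r$ that lies in no closed half-space.

**Corollary 5.4.** *Let $F$ be a formally real algebraic extension of $\mathbb Q$, not necessarily finite, and let $c=256r^2(r+1)^2(r+2)$. If a system of $r$ forms over $F$ is $c$-indefinite under every real embedding of $F$, then it is isotropic and universal over $F$.*

*Proof.* By the Hasse–Minkowski Theorem, $u(L)\le4$. Hence $2c_r\le c$. Every non-trivial valuation on $F$ has positive residue characteristic, so the real completions of $F$ are given by its real embeddings. The claim now follows from Theorem 5.2. ∎

For a real function field, $\Omega_F$ is very large. However, the points of a compact model suffice.

**Proposition 5.5.** *Let $X$ be an integral affine variety of dimension $n$ over $\mathbb R$. Assume that $X(\mathbb R)$ is compact and that $F=\mathbb R(X)$ is formally real. Let $q:F^N\to F^r$ be a system with coefficients in $\mathbb R[X]$, and let $c=2^{3n+4}r^2(r+1)$. If the specialization $q_P$ is $c$-indefinite for every $P\in X(\mathbb R)$, then $q$ is isotropic and universal over $F$.*

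*Proof.* By the Tsen–Lang Theorem, $u_r(L)\le2^nr$ for all $r$. Hence $2c_r\le c$. By Theorem 4.3(b), it suffices to show that $C(q|_U)=F^r$ for every subspace $U\subseteq F^N$ of codimension at most $c$. For this, it is enough to show that $C(q|_U)$ contains every vector $e\in\mathbb R^r$.

Let $G$ be the affine variety of symmetric idempotent $N\times N$ matrices with trace $\dim U$. Since $F$ is formally real, the orthogonal projection onto $U$ for the standard inner product exists, and it is a point $\pi_U\in G(F)$. The set $M=X(\mathbb R)\times G(\mathbb R)$ is compact.

For each $(P,\pi)\in M$, the vectors $q_P(\pi x)$ with $x\in\mathbb R^N$ generate $\mathbb R^r$ as a convex cone. Finitely many of them already do so, and this persists near $(P,\pi)$. By compactness, there are $x_1,\dots,x_m\in\mathbb R^N$ such that the columns of the matrix
$$A(P,\pi)=\big(q_P(\pi x_1)\ \cdots\ q_P(\pi x_m)\big)$$
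generate $\mathbb R^r$ as a convex cone at every point of $M$. In particular, $\delta=\det(AA^{\mathsf T})$ is positive on $M$. Moreover, at each point of $M$ the equation $At=e$ has a solution with all coordinates positive.

For a column vector $t$ of length $m$, put
$$T(t)=\delta t+A^{\mathsf T}\operatorname{adj}(AA^{\mathsf T})(e-At).$$
Then $A\,T(t)=\delta e$ identically, and $T(t)=\delta t$ whenever $At=e$. So near each point of $M$, there is a constant vector $t$ for which $T(t)$ has positive coordinates. Since $T$ is affine in $t$, a partition of unity gives a continuous map $t:M\to\mathbb R^m$ for which $T(t)$ has positive coordinates on all of $M$. By the Weierstrass Approximation Theorem, we may take $t$ to be polynomial.

Now $\delta$ and the coordinates $T_1,\dots,T_m$ of $T(t)$ are polynomial functions on $X\times G$ that are positive at every real point. By the Tarski–Seidenberg principle, they are positive at every point over any real closed extension of $\mathbb R$. Evaluate them at the $F$-point given by the generic point of $X$ and by $\pi_U$. The resulting elements of $F$ are positive in every ordering, so they lie in $\Sigma$. Therefore
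$$e=\sum_{j=1}^m\frac{T_j}{\delta}\,q(\pi_Ux_j)\in C(q|_U).\qquad∎$$

## References

[Bar95] A. I. Barvinok, *Problems of distance geometry and convex properties of quadratic maps*, Discrete Comput. Geom. **13** (1995), 189–202.

[Ber26] D. Beraldo, *Forms over nonreal function fields*, arXiv:2612.04301, 2026.

[Bra45] R. Brauer, *A note on systems of homogeneous algebraic equations*, Bull. Amer. Math. Soc. **51** (1945), 749–755.

[Brö74] L. Bröcker, *Zur Theorie der quadratischen Formen über formal reellen Körpern*, Math. Ann. **210** (1974), 233–256.

[EL73] R. Elman, T. Y. Lam, *Quadratic forms and the $u$-invariant. I*, Math. Z. **131** (1973), 283–304.

[EL76] R. Elman, T. Y. Lam, *Quadratic forms under algebraic extensions*, Math. Ann. **219** (1976), 21–42.

[Gre69] M. J. Greenberg, *Lectures on forms in many variables*, W. A. Benjamin, New York, 1969.

[Lam05] T. Y. Lam, *Introduction to quadratic forms over fields*, Graduate Studies in Mathematics **67**, Amer. Math. Soc., 2005.

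[Lee84] D. B. Leep, *Systems of quadratic forms*, J. Reine Angew. Math. **350** (1984), 109–116.

[Pat98] G. Pataki, *On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues*, Math. Oper. Res. **23** (1998), 339–358.

[Pfi84] A. Pfister, *Systems of quadratic forms II*, Rocky Mountain J. Math. **14** (1984), no. 4, 973–985.

[Pfi95] A. Pfister, *Quadratic forms with applications to algebraic geometry and topology*, London Math. Soc. Lecture Note Series **217**, Cambridge University Press, 1995.

[Pre73] A. Prestel, *Quadratische Semi-Ordnungen und quadratische Formen*, Math. Z. **133** (1973), 319–342.

[PD01] A. Prestel, C. N. Delzell, *Positive polynomials*, Springer Monographs in Mathematics, Springer, 2001.

[Sch82] W. M. Schmidt, *Simultaneous rational zeros of quadratic forms*, Seminar on Number Theory, Paris 1980–81, Progr. Math. **22**, Birkhäuser, 1982, 281–307.

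[Wu26] P. Wu, *Approximation of sections over real curves*, arXiv:2611.41331, 2026.
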